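# End reductions and covering groups of Whitehead manifolds: a sharp obstruction and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myers proved that a covering group of a Whitehead manifold acts freely on the isotopy classes of its end reductions. We show that the orbits are antichains for inclusion up to isotopy, and we prove a converse that realizes arbitrary countable posets with such an action. We then determine all groups, finitely generated or not, that are covering groups of $\mathbb R^2$-irreducible Whitehead manifolds. For each such group $G$ we construct continuum many of these manifolds whose covering groups are exactly the subgroups of $G$.

## 1. Introduction

A *Whitehead manifold* is an irreducible contractible open 3-manifold not homeomorphic to $\mathbb R^3$. It is *$\mathbb R^2$-irreducible* if every proper plane in it bounds a half-space. A *covering group* of a manifold is a group of homeomorphisms acting freely and properly discontinuously. The quotient need not be orientable. A *surface group* is the fundamental group of a closed connected surface with $\chi\le 0$.

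Let $\mathcal E(W)$ be the set of isotopy classes of end reductions of a Whitehead manifold $W$ (see §2). Write $[U]\le[V]$ if $U$ is isotopic to a subset of $V$.

### Previous results

By Perelman's geometrization theorem, no Whitehead manifold covers a closed manifold. For open quotients, the best results I know are the following.

1. Extending work of Wright [W] and Tinsley–Wright [TW], Myers proved [M1, Theorem 4.1]: if $V$ is an end reduction at $J$ and $g\neq1$ is a covering translation, then $gJ$ and $g^{-1}J$ cannot *both* be isotoped into $V$. Hence covering groups act freely on $\mathcal E(W)$.
2. A *finitely generated* group is a covering group of an $\mathbb R^2$-irreducible Whitehead manifold exactly when it is a free product of a free group and surface groups [M2, Theorems 1 and 2]. That construction does not determine which other groups act on the examples.
3. For $G=1$ and $G=\mathbb Z$, there are uncountably many $\mathbb R^2$-irreducible Whitehead manifolds whose covering groups are exactly the subgroups of $G$ [M1, §17]. For one family with $G=\mathbb Z$, all end reductions are classified in [M3].
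4. Examples that admit a given countable free covering group, and admit only free covering groups, were constructed in [M4]. They are not $\mathbb R^2$-irreducible. Examples with non-abelian free groups that are $\mathbb R^2$-irreducible were announced in [M3]; I know of no published proof.

### New results

**Theorem A.** *Let $W$ be a contractible open $n$-manifold, $n\ge3$. Let $g\ne1$ belong to a covering group of $W$, and let $J\subset W$ be compact.*

1. *Suppose that, outside some compact set, every loop that is null-homotopic in $W-J$ is null-homotopic in $W-gJ$. Then, outside some compact set, every loop is null-homotopic in $W-J$.*
2. *If $W$ is a Whitehead manifold and $V$ is an end reduction at $J$, then $gJ$ cannot be isotoped into $V$. In particular $g[V]\not\le[V]$.*

Thus either one of Myers's two hypotheses suffices. The proof is short: it is the argument of Wright and Myers, run in one direction only. Our main work is the converse, which concerns the following class of groups.

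> $(*)$ $G$ is countable; every finitely generated subgroup of $G$ is a free product of a free group and surface groups; and $G$ has no infinite strictly ascending chain of subgroups isomorphic to $\mathbb Z^2$.

This class contains all countable locally free groups, such as $\mathbb Q$, and their free products with countably many surface groups.

For a subset $S$ of a poset $P$, put ${\downarrow}S=\{j: j\le i\text{ for some }i\in S\}$. Let $\mathcal L(P)$ consist of the sets ${\downarrow}S$ with $S$ finite and non-empty, ordered by inclusion.

**Theorem B.** *Let a group $G$ satisfying $(*)$ act on a non-empty countable poset $P$. The following are equivalent.*

1. *If $g\in G$, $i\in P$ and $gi\le i$, then $g=1$.*
2. *$G$ is a covering group of a Whitehead manifold $W$ for which there is a $G$-equivariant order isomorphism $\mathcal E(W)\cong\mathcal L(P)$.*

*If these hold and the comparability graph of $P$ is connected, then $W$ can be taken $\mathbb R^2$-irreducible.*

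Since $P$ embeds in $\mathcal L(P)$, every countable poset with a $G$-action not excluded by Theorem A occurs among end reductions. For example, take $G=\mathbb Z$ and $P=\mathbb Z\times\{0,1\}$, with $(k,0)<(l,1)$ for all $k,l$. Then one end reduction contains the entire orbit of another.

**Theorem C.** *For a group $G$ the following are equivalent.*

1. *$G$ is a covering group of some $\mathbb R^2$-irreducible Whitehead manifold.*
2. *$G$ satisfies $(*)$.*
3. *There are $2^{\aleph_0}$ pairwise non-homeomorphic $\mathbb R^2$-irreducible Whitehead manifolds whose covering groups are, up to isomorphism, exactly the subgroups of $G$.*

This removes finite generation from result 2 above. It also extends result 3 from the groups $1$ and $\mathbb Z$ to every group for which it can hold.

## 2. Background and proof of Theorem A

Our 3-dimensional constructions are piecewise linear. We use Dehn's lemma, the loop theorem and innermost-circle arguments freely.

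An isotopy of a compact set is ambient and compactly supported. An isotopy of an open set is an isotopy through embeddings. By [EK], its restriction to any compact subset extends to a compactly supported ambient isotopy.

A compact connected 3-submanifold $J$ of a Whitehead manifold $W$ is *regular* if it lies in no ball and no component of $W-J$ has compact closure. Following [M5, §2], an open set $V\supset J$ is an *end reduction at $J$* if:

- **(E1)** $V$ is a union of regular submanifolds $J=C_0\subset C_1\subset\cdots$, with $C_k\subset\operatorname{int}C_{k+1}$ and with $\partial C_k$ incompressible in $W-J$ for $k\ge1$.
- **(E2)** Every regular $C$ with $J\subset\operatorname{int}C$ and $\partial C$ incompressible in $W-J$ can be isotoped rel $J$ into $V$.
- **(E3)** $W-V$ has no compact component.

We use four known results.

**Uniqueness** (Brin–Thickstun [BT, Theorems 2.1 and 2.3]). *An end reduction at a regular $J$ exists and is unique up to isotopy.*

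**Orbit Lemma** (Wright [W, Lemma 4.1]). *Let $W$ and $g$ be as in Theorem A, and let $J,R\subset W$ be compact. Outside some compact set, every loop is homotopic in $W-J$ to a loop missing $\bigcup_{k\in\mathbb Z}g^kR$.*

**Excellent arcs** (Myers [M6, Theorem 1.1]). *In a compact connected orientable 3-manifold with no boundary spheres, every proper arc is homotopic rel endpoints to an arc whose exterior $Y$ has these properties: $Y$ is irreducible, $\partial Y$ is incompressible, and every proper incompressible annulus in $Y$ is boundary-parallel.*

Call a proper annulus *spanning* if it is incompressible and joins different boundary components.

**Plane criterion** (Scott–Tucker [ST, Lemmas 4.1 and 4.2], in the form of [M1, Lemma 10.3]). *A Whitehead manifold $W$ is $\mathbb R^2$-irreducible if each compact set lies in the first term of a sequence of handlebodies $C_k\subset\operatorname{int}C_{k+1}$ such that:*

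- *$\partial C_k$ is incompressible in $W-\operatorname{int}C_k$;*
- *$C_{k+1}-\operatorname{int}C_k$ is irreducible, has incompressible boundary, and has no spanning annulus.*

### Proof of Theorem A

(1) Let $R$ be a compact set containing $J\cup gJ$ and the compact set in the hypothesis. By the Orbit Lemma, it suffices to contract in $W-J$ every loop $\gamma$ that misses $\bigcup_k g^kR$.

Translating the hypothesis shows that if $\gamma$ contracts in $W-g^kJ$, then it contracts in $W-g^{k+1}J$. Covering groups of contractible manifolds are torsion-free, so $g$ has infinite order. A null-homotopy of $\gamma$ in $W$ therefore misses $g^{-k}J$ for some $k>0$. Applying the implication $k$ times contracts $\gamma$ in $W-J$.

(2) Suppose a compactly supported homeomorphism $h$ carries $gJ$ into $V$. Then $h(gJ)\subset\operatorname{int}C_k$ for some $k\ge 1$, with $C_k$ as in (E1).

Let $\gamma$ be a loop outside $C_k$ and outside the support of $h$, and suppose that it contracts in $W-J$. Since $\partial C_k$ is incompressible in $W-J$, the loop contracts in $W-\operatorname{int}C_k\subset W-h(gJ)$. Applying $h^{-1}$ contracts it in $W-gJ$. So the hypothesis of (1) holds.

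By (1), there is a closed surface $F$, the boundary of a large compact neighbourhood of $J$, all of whose loops contract in $W-J$. A generic proper ray from $J$ meets $F$ an odd number of times. Both properties survive compression in $W-J$. By the loop theorem, we can compress until only spheres remain. One of these separates $J$ from infinity, so $J$ lies in a ball. This contradicts regularity. ∎

Theorem A gives the implication (2)⇒(1) of Theorem B.

## 3. The groups

**Lemma 3.1.** *A covering group $G$ of an $\mathbb R^2$-irreducible Whitehead manifold $W$ satisfies $(*)$.*

*Proof.* The group $G$ is countable, being the fundamental group of a manifold. If $A\le G$ is finitely generated, then $W/A$ is $P^2$-irreducible, and it is open by geometrization. Theorem 1 of [M2] says that for such a manifold, with universal cover $\mathbb R^2$-irreducible and not $\mathbb R^3$, the fundamental group is a free product of infinite cyclic groups and surface groups.

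Suppose $A\le G$ is the union of an infinite strictly ascending chain of copies of $\mathbb Z^2$. Passing to a subgroup of index at most two, we may assume that $M=W/A$ is orientable. Then $H_2(M)=H_2(A)$ is a non-cyclic subgroup of $\mathbb Q$.

Some non-zero class in $H_2(M)$ is represented by a connected embedded closed surface. This surface bounds no compact submanifold, so some loop or proper line crosses it exactly once. Intersection number then maps $H_2(M)$ onto $\mathbb Z$, which is impossible for a non-cyclic subgroup of $\mathbb Q$. ∎

From now on $G$ satisfies $(*)$. Call a finitely generated subgroup *good* if the surface factors in its free product decomposition are maximal surface subgroups of $G$ and are pairwise non-conjugate in $G$.

**Lemma 3.2.** *Every finite subset of $G$ lies in a good subgroup.*

*Proof.* First, every surface subgroup lies in a maximal one. Indeed, inclusions of surface groups have finite index. So in an infinite strictly ascending chain all terms have $\chi=0$, and their translation subgroups form a chain of copies of $\mathbb Z^2$ that does not stabilize. Note also that $\Sigma\le\Sigma'$ implies $\operatorname{rank}\Sigma'\le\operatorname{rank}\Sigma$ for surface groups, because the rank is $2-\chi$.

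Among the finitely generated subgroups containing the given set, consider those of least rank $r$. Among these choose
$$A=\Sigma_1*\cdots*\Sigma_k*F,\qquad F\text{ free},$$
containing representatives of as many $G$-conjugacy classes of maximal surface subgroups as possible. By Kurosh's theorem, a maximal surface subgroup of $G$ lying in $A$ is conjugate to some $\Sigma_l$. So this number is at most $r$, and the choice is possible.

Let $\Sigma'\supset\Sigma_1$ be a maximal surface subgroup. Suppose $\Sigma'=t\Sigma_lt^{-1}$ with $l\ne1$. Then $\langle \Sigma_2,\dots,\Sigma_k,F,t\rangle$ contains $A$ and has rank at most $r-1$ by Grushko's theorem. This is impossible.

If $\Sigma'\ne\Sigma_1$, it follows that $A$ contains no conjugate of $\Sigma'$. Then $\langle\Sigma',\Sigma_2,\dots,\Sigma_k,F\rangle$ has rank at most $r$ and represents more classes than $A$. This is also impossible.

So $\Sigma_1$ is maximal and is conjugate to no other factor. The same argument applies to each factor. ∎

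Thus $G$ is the union of an increasing sequence of good subgroups.

**Lemma 3.3.** *Let $G_0\le G_1\le\cdots$ be good subgroups, with repetitions allowed. There are compact 3-manifolds $N_n$ with $\pi_1N_n=G_n$, boundary components $\partial_+N_n$, and embeddings $N_n\subset\operatorname{int}N_{n+1}$ inducing the given inclusions, such that:*

1. *every compact subset of the universal cover of $N_n$ lies in a 3-ball;*
2. *the component $U_n$ of $\operatorname{int}N_{n+1}-N_n$ adjacent to $\partial_+N_n$ contains the interior of a collar of $\partial_+N_{n+1}$, and $\pi_1U_n\to G_{n+1}$ is onto.*

*Proof.* Take a ball, and a product $F\times[0,1]$ for each surface factor $\pi_1F$ of $G_n$. Join each $F\times\{1\}$ to the ball by a 1-handle. For each free generator, attach a 1-handle with both feet on the ball. Each handle can be attached with or without a reflection, so we obtain finitely many *versions* of $N_n$.

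Let $\partial_+N_n$ be the boundary component other than the surfaces $F\times\{0\}$. Its fundamental group maps onto $G_n$. The universal cover of $N_n$ consists of balls and copies of $\mathbb R^2\times[0,1]$, glued along discs in the pattern of a tree. This gives (1).

Fix any version of $N_{n+1}$. By goodness and Kurosh's theorem, the surface factors of $G_n$ are conjugate in $G_{n+1}$ to distinct surface factors of $G_{n+1}$. The resulting isomorphisms are induced by homeomorphisms $F\to F'$ of the surfaces. Use them to embed each $F\times[0,1]$ as $F'\times[\frac13,\frac23]$, preserving the direction of the interval.

Embed the ball and the cores of the 1-handles outside the sets $F'\times[0,\frac23)$, in the homotopy classes required by $G_n\le G_{n+1}$. This is possible by general position, since removing those collars does not change the homotopy type. Thickening the cores gives an embedded copy of some version of $N_n$. It satisfies (2), because removing a thickened graph does not disconnect a 3-manifold.

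So every version of $N_{n+1}$ suitably contains some version of $N_n$. König's lemma gives a compatible sequence of versions. ∎

## 4. The construction

Let $P$ satisfy condition (1) of Theorem B. The action is free, so we may write $P=G\times I$, with $G$ acting on the first factor.

### Approximating the order

Exhaust $G$ by increasing good subgroups $G_n$, and $I$ by increasing non-empty finite sets $I_n$. Put $P_n=G\times I_n$. At level $n$, say that $(g,a)$ *lies over* the coset $gG_n$.

Enumerate the $G$-orbits of pairs $j<i$. Among the first $n$ orbits, keep those for which $i$ and $j$ belong to $P_n$ and lie over the same coset. Let $\le_n$ be the partial order on $P_n$ that they generate. These orders are $G$-invariant and increasing, and their union is $\le$. Put
$$\operatorname{cl}_nS=\{j: j\le_n i\text{ for some }i\in S\}.$$

If $S$ is finite, then so is $\operatorname{cl}_nS$. Indeed, by freeness each element occurs in only finitely many generating relations. Moreover, by condition (1), a strictly descending chain meets each of the finitely many orbits in $P_n$ at most once.

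Now reindex so that **each triple $(G_n,I_n,\le_n)$ occurs at least four times in succession**. Choose the manifolds $N_n$ by Lemma 3.3.

### The basic block

Let $\kappa$ be the Whitehead curve in a solid torus $T^+$. It is null-homotopic in $T^+$. Its exterior is the Whitehead link exterior, which has incompressible boundary and no spanning annulus.

In this exterior choose an excellent arc joining the two boundary tori. Let $T$ be the union of the tubular neighbourhood of $\kappa$ and a regular neighbourhood of this arc. Then:

- $T$ is a solid torus with core $\kappa$;
- $E=T\cap\partial T^+$ is a disc;
- $Y=\overline{T^+-T}$ is the exterior of the excellent arc;
- $\Theta=T\cap Y=\overline{\partial T-E}$ is a once-punctured torus in the genus two surface $\partial Y$.

Fix a meridian $\mu$ of $T$ in $\operatorname{int}\Theta$.

### The stages

Form $X_n$ by attaching copies of $T$, indexed by $I_n$, to $N_n$. Each is attached by identifying $E$ with a disc in $\partial_+N_n$, these discs being disjoint. Enlarging each $T$ to $T^+$ gives $X_n^+\supset X_n$.

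Let $H_n\subset H_n^+$ be the $G$-covers determined by $\pi_1N_n=G_n\le G$ and by sending the cores of the solid tori to $1$. They may be disconnected. We have
$$H_n=B_n\cup\bigcup_{i\in P_n}T_{n,i},\qquad H_n^+=B_n\cup\bigcup_{i\in P_n}T^+_{n,i}.$$
Here $B_n$ has one component for each coset $gG_n$, and each component is a universal cover of $N_n$. The indexing is equivariant, and $T_{n,i}$ is attached along a disc $E_{n,i}$ to the component over which $i$ lies. We write $\Theta_{n,i}$, $Y_{n,i}$, $\mu_{n,i}$ for the corresponding copies of $\Theta$, $Y$, $\mu$.

Every compact subset of a component of $H_n$ or $H_n^+$ lies in a handlebody, so these components are orientable and irreducible. Their fundamental groups are free on the cores $x_i$ of their solid tori. The simply connected component of $B_n$ serves as base point.

Call $S\subset P_n$ *admissible at level $n$* if it is finite and non-empty and lies over a single coset. Let $H_n(S)$ be the union of the corresponding component of $B_n$ and the $T_{n,i}$ with $i\in S$. Define $H_n^+(S)$ similarly.

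### The embeddings

The embedding $N_n\subset N_{n+1}$ lifts equivariantly to $B_n\subset B_{n+1}$, sending the component $gG_n$ into the component $gG_{n+1}$. We extend it to an embedding $X_n^+\subset\operatorname{int}X_{n+1}$.

For $a\in I_n$, put $i=(1,a)$. Let $w_i$ be the product, in any order, of the $x_j$ with $j<_n i$. By Lemma 3.3(2), the preimage $\widetilde U$ of $U_n$ in the relevant component of $B_{n+1}$ is connected. It is adjacent to $E_{n,i}$ and to every $E_{n+1,j}$ with $j\le_n i$.

We can therefore choose a loop in $\operatorname{int}H_{n+1}$ that represents $x_iw_i$ and lies in $\widetilde U\cup\bigcup_{j\le_n i}T_{n+1,j}$. Join its base point to $E_{n,i}$ by an arc in $\widetilde U$.

Project these finitely many graphs to $X_{n+1}$, and make them embedded and disjoint by general position. Their loops preserve orientation, since they lift to loops in $H_{n+1}$. Thickening the graphs therefore gives solid tori attached to $N_n$ along the required discs. Identify these with the copies of $T^+$ in $X_n^+$.

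The lifted embeddings $H_n^+\subset\operatorname{int}H_{n+1}$ have two properties.

- **(P1)** $H_n^+(S)\subset\operatorname{int}H_{n+1}(\operatorname{cl}_nS)$ for every admissible $S$.
- **(P2)** On fundamental groups, $x_i\mapsto x_iw_i$, where $w_i$ is a product of the $x_j$ with $j<_ni$, each occurring once.

The substitution in (P2) is triangular. It is therefore an automorphism of the free group on $S$ whenever $S$ is finite and $\operatorname{cl}_nS=S$. In particular, each component of $H_n^+$ is $\pi_1$-injective in $H_{n+1}$.

Put
$$W=\bigcup_nH_n.$$
This is a connected open 3-manifold, and $G$ acts on it as a covering group with quotient $\bigcup X_n$. Every compact subset of $W$ lies in a handlebody, and every loop in $H_n$ contracts in $H_n^+$. Hence $W$ is irreducible and contractible.

## 5. Supports and incompressibility

We need a standard gluing argument.

**Lemma 5.1.** *Let $X=X'\cup X''$ be a union of 3-manifolds meeting in a compact surface $F\subset\partial X'\cap\partial X''$. Suppose that $F$ is incompressible in $X'$, that $\partial X''$ is incompressible in $X''$, and that every component of $\partial F$ is essential in $\partial X''$.*

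*Then $\partial X$ has no compressing disc in $X''-F$, and if $\partial X$ is compressible it has a compressing disc in $X'-F$. In particular, if the hypotheses also hold with $X'$ and $X''$ exchanged, then $\partial X$ is incompressible.*

*Proof.* No disc in $\partial X''$ contains a component of $\partial F$. This proves the first assertion and shows that $F$ is incompressible in $X''$.

Choose a compressing disc $D$ for $\partial X$ that minimizes first the number of arcs and then the number of circles of $D\cap F$. There are no circles, by incompressibility of $F$.

Suppose there are arcs. A component of $D\cap X''$ is then a disc, and its boundary bounds a disc $\Delta\subset\partial X''$. The curves $\partial F$ meet $\Delta$ in a non-empty family of arcs. An outermost one cuts off a bigon.

If the bigon lies in $\partial X$, an isotopy reduces $|\partial D\cap\partial F|$. If it lies in $F$, some arc of $D\cap F$ is boundary-parallel in $F$. Boundary-compressing $D$ along an outermost such arc gives two discs with fewer arcs, and one of them is a compressing disc. Both cases contradict minimality, so $D\cap F=\emptyset$. ∎

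For a compact connected polyhedron $J\subset\operatorname{int}H_n$, define its *support*
$$\operatorname{supp}_nJ=\{i\in P_n:\ \mu_{n,i}\text{ is not null-homotopic in }H_n-J\}.$$
This set is empty or admissible, since $J$ meets $T_{n,i}$ for every $i$ in it. It is unchanged by isotopies supported in $\operatorname{int}H_n$.

Say that $J$ *fills $S$ at level $n$* if $S=\operatorname{supp}_nJ$ is non-empty and $J\subset\operatorname{int}H_n(S)$.

**Lemma 5.2.** *If the support of $J$ is non-empty, then $J$ can be isotoped in $\operatorname{int}H_n$ so that it fills its support. If the support is empty, then $J$ lies in a ball.*

*Proof.* Suppose that $J$ meets $T_{n,i}$ and $i\notin\operatorname{supp}_nJ$. By Dehn's lemma, $\mu_{n,i}$ bounds a proper disc missing $J$. By irreducibility, this disc is isotopic rel boundary to a meridian disc of $T_{n,i}$. So $J$ can be isotoped off that meridian disc, and then out of $T_{n,i}$.

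Retracting $T_{n,i}$ to $E_{n,i}$ shows that the other meridians outside the support still contract in the complement of $J$ in $\overline{H_n-T_{n,i}}$. Repeat the argument in this smaller manifold. The process ends, since $J$ meets only finitely many solid tori. If the support is empty, we end with $J\subset B_n$, and Lemma 3.3(1) applies. ∎

An *$S$-body at level $n$* is a handlebody
$$K=\beta\cup\bigcup_{i\in S}T_{n,i},$$
where $\beta\subset B_n$ is a ball containing the discs $E_{n,i}$ for $i\in S$. Every compact subset of $\operatorname{int}H_n(S)$ lies in the interior of an $S$-body. Put
$$K^+=K\cup\bigcup_{i\in S}Y_{n,i},\qquad Q(K)=\partial K\cap\partial K^+=\partial\beta-\bigcup_{i\in S}\operatorname{int}E_{n,i}.$$
Let $K^-$ denote $K$ with a thin open collar of its boundary removed.

The next lemma is the key step. The strategy of turning essential intersection with specified discs into essential intersection with all discs is due to Myers; compare [M1, Lemma 13.2] and [M3, Proposition 5.3].

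**Lemma 5.3.** *Suppose $J$ fills $S$ at level $n$, and let $K$ be an $S$-body with $J\subset\operatorname{int}K$. Then:*

- *(a) $\partial K^+$ is incompressible in $K^+-J$, and $K-J$ is $\pi_1$-injective in $K^+-J$;*
- *(b) $\partial K^+$ is incompressible in $H_{n+1}-J$;*
- *(c) $J$ fills $\operatorname{cl}_nS$ at level $n+1$;*
- *(d) $K-J$ and $K^+-J$ are $\pi_1$-injective in $W-J$. In particular, $\partial K^+$ is incompressible in $W-J$.*

*Proof.* (a) Suppose first that $|S|=1$, and choose $K^-$ with $J\subset\operatorname{int}K^-$. The meridian does not contract in $K-J$, so $\partial K^-$ is incompressible in $K^--J$. The manifold $K^+-\operatorname{int}K^-$ is the Whitehead link exterior. Both assertions follow from van Kampen's theorem.

Now let $|S|\ge2$. We claim:

> $(\dagger)$ No simple closed curve in $Q(K)$ that is essential in $\partial K$ bounds a disc in $K-J$.

Such a curve separates $\partial K$, with at least one $\Theta_{n,i}$ on each side. The disc would separate $K$, and the connected set $J$ would lie on one side. A meridian $\mu_{n,i}$ on the other side would contract in that side. This contradicts $i\in\operatorname{supp}_nJ$ and proves $(\dagger)$.

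An essential simple curve in $\Theta_{n,i}$ that contracts in $K$ is isotopic in $\Theta_{n,i}$ to the boundary or to $\mu_{n,i}$. Hence $\Theta_{n,i}$ is incompressible in $K-J$. It is also incompressible in $Y_{n,i}$, so van Kampen's theorem gives the injectivity.

If $\partial K^+$ were compressible in $K^+-J$, Lemma 5.1 would give a compressing disc in $K-J$ with boundary in $Q(K)$. This contradicts $(\dagger)$.

(b) By (a), we need only exclude a compressing disc $D$ outside $K^+$. By (P2), $K^+$ is $\pi_1$-injective in $H_{n+1}$. So $\partial D$ also bounds a disc $D'$ in $K^+$. The sphere $D\cup D'$ bounds a ball in $H_{n+1}$. Thus $D'$ separates $K^+$ into two handlebodies of positive genus, one of which lies in that ball. This contradicts $\pi_1$-injectivity.

(c) By (P1), $J\subset\operatorname{int}H_{n+1}(\operatorname{cl}_nS)$, so its support lies in $\operatorname{cl}_nS$. Conversely, let $j\le_ni\in S$, and suppose that $\mu_{n+1,j}$ bounds a disc in $H_{n+1}-J$. By (b), it bounds a disc missing $K^+$. But by (P2), the core of $T^+_{n,i}$ has algebraic intersection number $\pm1$ with any such disc. This is a contradiction.

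(d) Put $S_n=S$, $S_{m+1}=\operatorname{cl}_mS_m$ and $K_n=K$. Choose $S_m$-bodies $K_m$ at level $m$ with $K_m^+\subset\operatorname{int}K_{m+1}$. By (a)–(c) and induction, both inclusions
$$K_m-J\ \subset\ K_m^+-J\ \subset\ H_{m+1}-J$$
are $\pi_1$-injective. Hence so is $K_m^+-J\subset K_{m+1}-J$. Composing, we see that $K-J$ and $K^+-J$ are $\pi_1$-injective in $H_m-J$ for every $m>n$, and therefore in $W-J$. ∎

## 6. Classification of the end reductions

For $S$ admissible at level $n$, define $S_m$ for $m\ge n$ as in the last proof. Then $S_{m+1}=\operatorname{cl}_mS$ and $\bigcup_m S_m={\downarrow}S$. By (P1),
$$V(S)=\bigcup_{m\ge n}H_m(S_m)$$
is open in $W$.

If $S'\subset{\downarrow}S$, then $S'_m\subset S_m$ for all large $m$, so $V(S')\subset V(S)$. Thus $V(S)$ depends only on $L={\downarrow}S$, and we denote it by $V_L$. Every finite non-empty subset of $P$ is admissible at all large levels, so $V_L$ is defined for every $L\in\mathcal L(P)$. We have
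$$gV_L=V_{gL},\qquad L\subset L'\ \Longrightarrow\ V_L\subset V_{L'}.$$

If $K$ is an $S$-body, then $J=K^-$ fills $S$, as intersection numbers with the meridian discs show. By Lemma 5.3(c), its support is non-empty at every later level, so it lies in no ball in $W$. Therefore $W$ is a Whitehead manifold. Since $\partial J$ is connected, $J$ is regular.

**Lemma 6.1.** *If a regular submanifold $J$ fills $S$ at level $n$, then $V(S)$ is an end reduction at $J$.*

*Proof.* (E1) Choose the bodies $K_m$ in the proof of Lemma 5.3(d) large enough to exhaust $V(S)$. Each $K_m^+$ contains $J$ and has connected boundary, so it is regular. Its boundary is incompressible in $W-J$ by Lemma 5.3.

(E2) Let $C$ be as in (E2), and choose $m\ge n$ with $C\subset\operatorname{int}H_m$. The proper discs $E_{m,i}$ with $i\notin S_m$ miss $J$, and only finitely many of them meet $C$. The manifold $H_m-J$ is irreducible, and $\partial C$ is incompressible in it. So $\partial C$ can be isotoped off these discs rel $J$. Then $C$ misses them too. Being connected, it lies in $H_m(S_m)\subset V(S)$.

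(E3) In the one-point compactification of $W$, the set $(W-V(S))\cup\{\infty\}$ is the nested intersection of the continua $(W-\operatorname{int}K_m^+)\cup\{\infty\}$. So it is a continuum. By the boundary bumping theorem, every component of $W-V(S)$ has $\infty$ in its closure. ∎

**Proposition 6.2.** *The map $L\mapsto[V_L]$ is a $G$-equivariant order isomorphism $\mathcal L(P)\to\mathcal E(W)$.*

*Proof.* Each $V_L$ is an end reduction, by Lemma 6.1 applied to $J=K^-$. The map is equivariant and preserves order.

Any regular submanifold lies in some $\operatorname{int}H_n$. By Lemma 5.2, it can be isotoped to fill some $S$. By Lemma 6.1 and uniqueness, its end reduction is isotopic to $V(S)$. So the map is onto.

Finally, suppose $V(S)$ is isotopic to a subset of $V(S')$. Take $J$ filling $S$. A compactly supported isotopy moves $J$ into $V(S')$. For large $m$, this isotopy is supported in $\operatorname{int}H_m$ and moves $J$ into $\operatorname{int}H_m(S'_m)$. Hence
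$$S_m=\operatorname{supp}_mJ\subset S'_m,$$
and so ${\downarrow}S\subset{\downarrow}S'$. Thus the map reflects order. In particular it is injective. ∎

## 7. Planes

The following proposition completes the proof of Theorem B.

**Proposition 7.1.** *If the comparability graph of $P$ is connected, then $W$ is $\mathbb R^2$-irreducible.*

*Proof.* A given compact set lies in $\operatorname{int}H_n(S)$ for some $n$ and some admissible $S$. We may enlarge $S$ to a finite connected subset of $P$, pass to a level at which all its relations are present, and take its closure. So we may assume that $S$ is connected for $\le_n$, and that $|S|\ge2$ unless $P$ is a single point.

Choose an $S$-body $K_n$ containing the compact set, and put $J=K_n^-$. Choose bodies $K_m$ as in Lemma 5.3(d). Each $S_m$ is connected for $\le_m$.

**Reduction.** It suffices to find, arbitrarily far along the sequence, a region $\Omega$ between two nested handlebodies containing $J$ such that $\partial\Omega$ is incompressible in $W-J$ and $\Omega$ has no spanning annulus.

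Indeed, choose a subsequence $C_k$ of the $K_m^+$ with such a region between each two consecutive terms. The surfaces $\partial C_k$ are incompressible in $W-J$. The manifolds $C_{k+1}-\operatorname{int}C_k$ are irreducible because $J$ lies in no ball. A spanning annulus in one of them would, after removal of its trivial circles of intersection with $\partial\Omega$, contain a spanning annulus of $\Omega$. So the plane criterion applies.

If $P$ is a point, take $\Omega=K_m^+-\operatorname{int}K_m^-$, the Whitehead link exterior. From now on assume $|S|\ge2$.

**The region $\Omega$.** Choose a large $m$ such that the orders at levels $m-2,m-1,m,m+1$ coincide. Then $S_{m-1}=S_m=S_{m+1}=S_{m+2}$. Put
$$R_k=K_{k+1}-\operatorname{int}K_k^+\quad(k=m-1,m,m+1),\qquad \Omega=K_{m+2}-\operatorname{int}K_{m-1}^+.$$

For these $k$, the inclusion $K_k^+\subset K_{k+1}$ is an isomorphism on $\pi_1$, by (P2). Hence no essential disc of $K_{k+1}$ misses $K_k^+$. Together with Lemma 5.3(b), this shows that $R_k$ has incompressible boundary.

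By van Kampen's theorem, $\partial K_{m+2}$ is then incompressible in $K_{m+2}-J$. So $\partial\Omega$ is incompressible in $W-J$, by Lemma 5.3(d).

The three manifolds $R_k$ are glued along the planar surfaces $Q(K_m)$ and $Q(K_{m+1})$. Since $|S_m|\ge2$, the boundary curves of these surfaces are essential in the adjacent $\partial R_k$. Two applications of Lemma 5.1 show that
$$\Omega'=R_{m-1}\cup R_m\cup R_{m+1}$$
has incompressible boundary. The irreducible manifold $\Omega$ is obtained from $\Omega'$ by gluing in the blocks $Y_{m,i}$ and $Y_{m+1,i}$, for $i\in S_m$, along their whole boundaries. These boundaries are therefore incompressible in $\Omega$.

**There is no spanning annulus.** Suppose $A$ is a spanning annulus of $\Omega$. Isotope it to meet the boundaries of the blocks minimally. Any component of its intersection with a block is an incompressible annulus. Such an annulus is boundary-parallel, contradicting minimality. So $A$ misses the blocks.

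Remove the trivial circles of intersection of $A$ with $Q(K_m)\cup Q(K_{m+1})$. Then $A$ contains a subannulus $A_0$, proper in $R_m$, from a curve $c\subset Q(K_m)$ to a curve $c'\subset Q(K_{m+1})$. These curves are essential in $\partial K_m^+$ and $\partial K_{m+1}$ respectively.

Each of the two curves partitions the solid tori of its body. Write the partitions as $S_m=S^1\sqcup S^2$ for $c$ and $S_m=Z^1\sqcup Z^2$ for $c'$. All four parts are non-empty.

The curve $c$ bounds a proper disc $\Delta$ in the central ball of $K_m^+$. Then $D=\Delta\cup A_0$ is a proper disc in $K_{m+1}$. It is isotopic rel boundary to a disc in the central ball of $K_{m+1}$. So the first homology groups of its two sides are spanned by $\{x_j:j\in Z^1\}$ and $\{x_j:j\in Z^2\}$.

Since $D\cap K_m^+=\Delta$, the solid tori $T^+_{m,i}$ with $i\in S^1$ lie on one side of $D$, and those with $i\in S^2$ lie on the other. By (P2), the core of $T^+_{m,i}$ is homologous to $\sum_{j\le_mi}x_j$. After renumbering, we get
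$$\operatorname{cl}_mS^1\subset Z^1,\qquad\operatorname{cl}_mS^2\subset Z^2.$$
So no element of $S^1$ is $\le_m$-comparable with an element of $S^2$. This contradicts the connectedness of $S_m$. ∎

## 8. Proof of Theorem C

The implication (3)⇒(1) is trivial, and (1)⇒(2) is Lemma 3.1. Assume (2). We use a variant of the Birkhoff and Barmak–Minian constructions of posets with a given automorphism group; see [BM].

**The posets.** Let $s_2,s_3,\dots$ list the elements of $G$, with repetitions allowed. On $G\times\{0,1,2,\dots\}$ take the order generated by
$$(g,k-1)<(g,k)\quad(k\ge1),\qquad (gs_k,0)<(g,k)\quad(k\ge2).$$
Given $Z\subset\{1,2,\dots\}$, adjoin a new element $(g,k)^*$ above $(g,k)$ for each $g\in G$ and $k\in Z$. Call the resulting poset $P^Z$. It is countable and connected.

The element $(g,k)$ has height $k$. The starred elements are exactly the maximal ones, and $(g,k)^*$ has height $k+1$. So the isomorphism type of $P^Z$ determines $Z$.

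The group $G$ acts freely by left multiplication and preserves height. Hence condition (1) of Theorem B holds.

We claim that $\operatorname{Aut}(P^Z)=G$. An automorphism $f$ preserves heights and the set of unstarred elements. The only element of height $k-1$ below $(g,k)$ is $(g,k-1)$. So $f(g,k)=(\varphi(g),k)$ for some permutation $\varphi$ of $G$, and $\varphi$ determines $f$.

Put $A_1=\{1\}$ and $A_k=\{1,s_2,\dots,s_k\}$ for $k\ge 2$. For $k\ge1$, the minimal elements below $(g,k)$ form the set $gA_k\times\{0\}$. Thus $\varphi(gA_k)=\varphi(g)A_k$. Taking successive differences gives $\varphi(gs)=\varphi(g)s$ for every $s\in G$. So $\varphi$ is left multiplication by $\varphi(1)$, which proves the claim.

**The manifolds.** Theorem B gives an $\mathbb R^2$-irreducible Whitehead manifold $W^Z$ with covering group $G$ and with $\mathcal E(W^Z)\cong\mathcal L(P^Z)$.

A poset $P$ can be recovered from $\mathcal L(P)$: the sets ${\downarrow}\{i\}$ are exactly the elements that are not the least upper bound of two strictly smaller elements. Hence $P^Z$ is a topological invariant of $W^Z$, and the $2^{\aleph_0}$ manifolds $W^Z$ are pairwise non-homeomorphic.

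For the same reason, the action on end reductions defines a homomorphism
$$\rho:\operatorname{Homeo}(W^Z)\longrightarrow\operatorname{Aut}(P^Z)=G.$$
An element of its kernel fixes the class of an end reduction. By Theorem A, $\rho$ is therefore injective on every covering group of $W^Z$. So every covering group is isomorphic to a subgroup of $G$. Conversely, every subgroup of $G$ is a covering group of $W^Z$, by restricting the action. ∎
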